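\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\title{Constraints on the braneworld from compact stars with a regular bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stellar bounds on the Randall-Sundrum brane tension $\lambda$ have relied on a postulated form of the dark energy $\mathcal U$ and dark pressure $\mathcal P$ induced by the bulk. We constrain these terms directly from the nonlinear five-dimensional Einstein equations. We consider static stars with a regular bulk and a continuous, non-increasing density, on sequences that start at weak field and have no light ring on the brane. For such stars we prove that $\mathcal U+2\mathcal P>0$ on the whole brane and that $\mathcal U>0$ at the centre. The relation $\mathcal P=w\,\mathcal U$ is then excluded for every $w$ and every finite $\lambda$, as are the other prescriptions behind the current stellar bounds. In their place we obtain $4\pi Gr^2(\rho+p)(1+\rho/\lambda)<1$ at every radius, and $\lambda>GM_B^2/(\pi R^4)$ for a star of baryonic mass $M_B$ and radius $R$. Neither limit involves an equation of state for matter or for the dark terms.
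\end{abstract}

\section{Introduction}

In the Randall-Sundrum (RS) type-II model~\cite{RS}, our universe is a brane of tension $\lambda$ in a five-dimensional bulk with anti-de Sitter (AdS) radius $\ell$, where $\ell^2=3/(4\pi G\lambda)$. The Einstein equations on the brane acquire two corrections~\cite{SMS,MK}. One is local and quadratic in the matter variables. The other is a projection of the bulk Weyl tensor, described in spherical symmetry by a dark energy $\mathcal U$ and a dark pressure $\mathcal P$. The four-dimensional equations leave one of these functions free.

Compact stars have been used to bound $\lambda$ since the work of Germani and Maartens~\cite{GM}, who treated uniform stars with $\mathcal U=\mathcal P=0$. Gonz\'alez Felipe, Manreza Paret and P\'erez Mart\'{\i}nez~\cite{FMP} adopted $\mathcal P=w\,\mathcal U$ (see also~\cite{Castro}) and $\mathcal U(0)=0$. They scanned the $(\lambda,w)$ plane for three equations of state (EoS) and found $\lambda\gtrsim10^3$~MeV/fm$^3$. With a Schwarzschild exterior, stars of arbitrarily large mass appear~\cite{LA}, and tidal deformabilities give $\lambda>2\times10^{37}$~dyn/cm$^2\simeq1.2\times10^4$~MeV/fm$^3$~\cite{MRK}. With vanishing dark terms in the interior, the bound $\lambda>35.1$~GeV$^4$ has been inferred from GW170817~\cite{Chak}. A recent Bayesian analysis takes the dark terms proportional to the matter density~\cite{Santos}.

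Each of these works closes the equations by hand, and nothing ensures that the resulting star has a regular bulk~\cite{Deruelle}. The authors of~\cite{FMP} point to the full five-dimensional equations as the proper way to remove this ambiguity. The closest earlier results in that direction are the linearised solution~\cite{GT,GKR} and the numerical stars of Wiseman~\cite{Wiseman}.

This work has two aims. The first is to show, without linearising, that a regular bulk fixes the signs of the dark terms:
\begin{equation}\label{main}
\mathcal U+2\mathcal P>0,\qquad \int_0^r\mathcal U\,\bar r^2\,d\bar r>0,\qquad \mathcal U(0)>0 .
\end{equation}
These inequalities hold at every radius $r>0$, for every finite $\lambda$ and any EoS. They are incompatible with all the prescriptions listed above. The second aim is to derive from them compactness limits and a bound on $\lambda$ that need no prescription. The proof uses the maximum principle. Elliptic inequalities are a standard tool for static fluids in general relativity (GR)~\cite{BS}, and the idea of confining the curvature to an invariant convex set goes back to Hamilton~\cite{Hamilton}.

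Our approach has limitations. It covers stars with a continuous density that are connected to weak fields through configurations without light rings. It constrains such solutions but does not prove their existence. The numerical bound that results, $\lambda\gtrsim60$--$90$~MeV/fm$^3$, is lower than those quoted above. To our knowledge, however, it is the first stellar bound that depends neither on a closure nor on the EoS.

In Sect.~\ref{sec:eqs} we give the field equations and state our assumptions. Equation~\eqref{main} is proved in Sect.~\ref{sec:signs}. Its consequences for the dark EoS, the compactness and the brane tension are derived in Sect.~\ref{sec:limits}, and Sect.~\ref{sec:concl} contains our conclusions.

\section{Field equations on the brane and in the bulk}\label{sec:eqs}

\subsection{TOV equations}

We set $c=1$ and $\kappa^2=8\pi G$. The brane metric is
\[
ds^2=-e^{2\Phi}dt^2+(1-2Gm/r)^{-1}dr^2+r^2d\omega_2^2 ,
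\]
where $d\omega_n^2$ is the metric of the unit $n$-sphere. For a perfect fluid, the Tolman-Oppenheimer-Volkoff (TOV) equations read~\cite{GM,FMP}
\begin{align}
\frac{dm}{dr}&=4\pi r^2\Big(\rho_{\rm loc}+\frac{6\,\mathcal U}{\kappa^4\lambda}\Big),\qquad
\frac{dp}{dr}=-(\rho+p)\frac{d\Phi}{dr},\label{tov1}\\
\frac{d\Phi}{dr}&=\frac{G(m+4\pi r^3p_r)}{r(r-2Gm)},\qquad
p_r=p_{\rm loc}+\frac{2(\mathcal U+2\mathcal P)}{\kappa^4\lambda},\label{tov2}\\
\frac{d(\mathcal U+2\mathcal P)}{dr}&=-\frac{\kappa^4}{2}(\rho+p)\frac{d\rho}{dr}-\frac{6\mathcal P}{r}-(4\,\mathcal U+2\mathcal P)\frac{d\Phi}{dr},\label{tov3}
\end{align}
with $\rho_{\rm loc}=\rho+\rho^2/2\lambda$ and $p_{\rm loc}=p+p\rho/\lambda+\rho^2/2\lambda$.

\subsection{Bulk equations}

Until the end of Sect.~\ref{sec:signs} we use units with $\ell=1$, so that $4\pi G\lambda=3$. On either side of the $Z_2$-symmetric brane, the bulk metric is
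\begin{equation}
ds_5^2=-N^2dt^2+h+r^2d\omega_2^2,\qquad N=e^{\Phi}.
\end{equation}
Here $N$ and $r$ are functions on a surface with metric $h$ and Gauss curvature $K$. The operators $\nabla$ and $\Delta$ refer to $h$. We write
\[
v=\ln r,\qquad f=v-\Phi,\qquad \sigma=e^f=r/N,\qquad \epsilon=r^{-2}.
\]
The equations $R_{AB}=-4g_{AB}$ become
\begin{equation}\label{einstein}
\frac{2\nabla^2r}{r}+\frac{\nabla^2N}{N}=(K+4)h,\qquad
\frac{\Delta r}{r}+\nabla v\cdot\nabla\Phi+|\nabla v|^2-\epsilon=4,\qquad
\frac{\Delta N}{N}+2\nabla v\cdot\nabla\Phi=4 .
\end{equation}
Let us define
\begin{equation}
x=1+\epsilon-|\nabla v|^2,\qquad y=\nabla v\cdot\nabla\Phi-1,\qquad \psi=2y-x,\qquad k=\tfrac12(x-3y).
\end{equation}
The sectional curvatures of the $\theta\phi$ and $t\theta$ planes are $-1+x$ and $-1-y$. Thus $x$ and $y$ are components of the Weyl tensor, and they are regular on the axis $r=0$. We shall also use
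\begin{equation}
X=r^2x,\qquad Y=r^2y,\qquad Q=r^2|\nabla f|^2,\qquad \Gamma=\nabla f\cdot\nabla v=\epsilon\,(1-X-Y).
\end{equation}

Let $\tau$ be the trace-free part of $\nabla^2r/r$. Equations~\eqref{einstein} are equivalent to $K=-1-\psi$ together with
\begin{align}
\nabla^2v&=\tau+\big[1+\tfrac12(x-y)\big]h-dv\otimes dv,\label{hv}\\
\nabla^2\Phi&=-2\tau+(1-y)h-d\Phi\otimes d\Phi .\label{hphi}
\end{align}
In particular,
\begin{equation}\label{hf}
\nabla^2f=3\tau+\tfrac12(x+y)h-dv\otimes dv+d\Phi\otimes d\Phi,\qquad
\Delta f=\epsilon-\nabla f\cdot\nabla(2v+\Phi).
\end{equation}
Differentiating the definitions of $x$ and $y$ gives
\begin{equation}\label{dxy}
\nabla x=-2\tau\nabla v-(3x-y)\nabla v,\qquad
\nabla y=\tau(\nabla\Phi-2\nabla v)-2y\nabla v+k\nabla\Phi .
\end{equation}
The Ricci identity ${\rm div}\,\nabla^2r-\nabla\Delta r=K\nabla r$ then yields
\begin{equation}\label{divtau}
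{\rm div}\,\tau=-\tau\big(\nabla v+\tfrac12\nabla\Phi\big)-y\nabla v-\tfrac12k\nabla\Phi .
\end{equation}

\subsection{Junction conditions}

Let $\nu$ be the unit normal to the brane pointing out of the bulk. Let $e$ be the outward radial unit vector along the brane, and denote derivatives along $e$ by a prime. The Israel conditions~\cite{SMS,MK} are
\begin{equation}\label{israel}
\nabla_e\nu=a\,e,\qquad \partial_\nu v=a=1+\frac{\rho}{\lambda},\qquad \partial_\nu\Phi=b=1-\frac{2\rho+3p}{\lambda}.
\end{equation}
They imply $\nabla^2r(e,\nu)=(ar)'-ar'$, that is,
\begin{equation}\label{tauen}
\tau(e,\nu)=a' .
\end{equation}
On the brane $r'^2=1-2Gm/r$ and $y=v'\Phi'+ab-1$. Moreover, $a^2-1=8\pi G\rho_{\rm loc}/3$ and $1-ab=4\pi G(\rho_{\rm loc}+3p_{\rm loc})/3$. Equations~\eqref{tov1} and~\eqref{tov2} therefore give the brane values
\begin{equation}\label{dict}
x=\frac{2Gm}{r^3}-\frac{8\pi G}{3}\rho_{\rm loc},\qquad
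\psi=8\pi G\,(p_r-p_{\rm loc})=\frac{2(\mathcal U+2\mathcal P)}{\kappa^2\lambda}.
\end{equation}

\subsection{Assumptions}

We say that the field is \emph{weak} on a set if
\begin{equation}\label{weak}
|X|,\ |Y|,\ |Q-1|\le\tfrac1{10}
\end{equation}
there, and if the values of $N^2$ at any two brane points of the set differ by a factor of at most 3. A star is called \emph{admissible} if the following conditions hold.

\begin{enumerate}
\item[(i)] \emph{Matter.} We have $\rho,p\ge0$ and $\rho(0)>0$. The density is $C^1$, does not increase outwards, and vanishes for $r\ge R$.

\item[(ii)] \emph{Regular bulk.} The surface with metric $h$ is a closed quadrant bounded by the axis and the brane, with $N>0$, and with $r>0$ off the axis. The five-dimensional metric is smooth in the bulk and near the stellar centre, and $C^2$ up to the rest of the brane. The lapse $N$ is bounded, and $r\to\infty$, $N\to1$ along the brane. Towards infinity in the quadrant,
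\[
Q\to1,\qquad (|X|+|Y|)/\min(1,\sigma)\to0 .
\]

\item[(iii)] \emph{No light ring on the brane.} For $r>0$ we have $2Gm<r$ and $g\equiv r\,d\Phi/dr<1$. Equivalently, $v'>0$ and $f'>0$.

\item[(iv)] \emph{Connection to weak fields.} The star is the member $s=1$ of a family, $0\le s\le1$, of solutions obeying (i)--(iii), and the field of the member $s=0$ is weak everywhere. With the quadrants identified, $N,r,x,y,Q$ are jointly continuous, and the limits in (ii) are uniform in $s$.
\end{enumerate}

The decay in (ii) is weaker than that of the linearised field~\cite{GT,GKR}. For that field $X,Y=O(GM\sigma^2/L^3)$ and $Q-1=O(GM/L)$, where $L$ is the distance from the star in Poincar\'e coordinates. For a Schwarzschild exterior, (iii) reduces to $R>3GM$. Condition (iv) describes the usual stellar sequence that starts from a dilute star, although the EoS is also allowed to change with $s$. Apart from the decay in (ii), no restriction is placed on the bulk curvature when $s>0$.

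\section{Bulk constraints on the dark terms}\label{sec:signs}

We shall prove that every admissible star satisfies
\begin{equation}\label{triangle}
x>0,\qquad \psi>0,\qquad X+Y<1
\end{equation}
throughout the bulk and on the brane. By Eqs.~\eqref{tov1} and~\eqref{dict}, the first two inequalities give Eq.~\eqref{main}.

We use the strong maximum principle and Hopf's lemma in the following form~\cite{GilT}. Let $\varphi\ge0$ be $C^2$ in a connected domain and $C^1$ up to its boundary. Suppose that $\Delta\varphi+B\cdot\nabla\varphi+c\,\varphi\le0$, with $B$ and $c$ locally bounded up to the boundary. Then either $\varphi\equiv0$, or $\varphi>0$ in the interior and $\partial_\nu\varphi<0$ at each zero on a $C^2$ part of the boundary.

\subsection{Elliptic inequalities}

Let $T=\nabla^2r-rh=r[\tau+\frac12(x-y)h]$. Since $X=1+r^2-|\nabla r|^2$, we have $\nabla X=-2T\nabla r$. From Eqs.~\eqref{dxy} and~\eqref{divtau},
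\[
{\rm div}\,T\cdot\nabla r+T(\nabla r,\nabla\Phi)=r^2\big[y(1+y)-x|\nabla v|^2\big],\qquad
T\cdot\nabla^2r=|T|^2+r^2(x-y).
\]
The sum of these two expressions is $-\frac12(\Delta X+\nabla\Phi\cdot\nabla X)$. Hence
\begin{equation}\label{L1}
L_1X\equiv\Delta X+\nabla\Phi\cdot\nabla X-2(\epsilon-x)X=-2|T|^2-2r^2y^2\le0 .
\end{equation}

Next, let $W=r^3N\psi$ and $A=yh-2\tau$. Equations~\eqref{hf}--\eqref{divtau} give
\begin{gather*}
\nabla W=r^3N\,A\nabla f,\qquad {\rm div}(NA)=-N\psi\nabla\Phi,\\
A\cdot\nabla^2f=y(x+y)-6|\tau|^2-A\big(\nabla f,\nabla(v+\Phi)\big).
\end{gather*}
We take the divergence of $Nr^{-2}\nabla W=rN^2A\nabla f$ and use $\det A=y^2-2|\tau|^2$, obtaining
\[
\Delta W+(\nabla\Phi-2\nabla v)\cdot\nabla W=3r^3N\det A-(y+\nabla\Phi\cdot\nabla f)W .
\]
In two dimensions, $\det A=({\rm tr}A)\,A(n,n)-|An|^2$ for any unit vector $n$. Where $\nabla f\ne0$ we choose $n=\nabla f/|\nabla f|$, so that $An$ is proportional to $\nabla W$. It follows that
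\begin{equation}\label{L2}
L_2W\equiv\Delta W+\Big(\nabla\Phi-2\nabla v-\frac{6y\nabla f}{|\nabla f|^2}\Big)\cdot\nabla W+(y+\nabla\Phi\cdot\nabla f)W
=-\frac{3|\nabla W|^2}{r^3N|\nabla f|^2}\le0 .
\end{equation}

Boundary conditions follow from Eq.~\eqref{tauen}. For a vector $Z=Z_ee+Z_\nu\nu$, put $\tilde Z=Z_\nu e+Z_e\nu$. Then $\tilde Z\cdot Z=2Z_eZ_\nu$, and $\tau(\tilde Z,Z)=a'|Z|^2$ because $\tau$ is trace-free. Taking $Z=\nabla v$ and $Z=\nabla f$, we find
\begin{align}
v'\,\partial_\nu X+aX'&=2av'(Y-X)-2a'|\nabla r|^2,\label{bc1}\\
f'\,\partial_\nu W+(a-b)W'&=2r^3N\big[(a-b)f'y-a'|\nabla f|^2\big].\label{bc2}
\end{align}
From now on, matter enters only through $a>0$, $a'\le0$ and $a-b=3(\rho+p)/\lambda\ge0$.

\subsection{Weak fields}\label{sec:weak}

Let $C$ be a compact subset of the quadrant, possibly empty. Suppose that (i)--(iii) hold, that the field is weak outside $C$, and that $x,\psi\ge0$ on $C$. We show that $x,\psi\ge0$ everywhere.

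Using Eq.~\eqref{hf}, one finds
\begin{equation}
r^2\,\frac{L_1\sigma}{\sigma}=Q-3+4X+2Y,\qquad r^2\,\frac{L_2\sigma^2}{\sigma^2}=3Q-5+7X-4Y .
\end{equation}
Both are negative under Eq.~\eqref{weak}, which also ensures $\nabla f\neq0$. The functions
\[
\hat X=\frac X\sigma,\qquad \hat W=\frac W{\sigma^2}=\frac{N^2(2Y-X)}{\sigma}
\]
vanish on the axis and tend to zero at infinity. Write their infima as $-\alpha$ and $-\beta$, with $\alpha,\beta\ge0$. A negative infimum is attained outside $C$ and off the axis. It cannot be attained in the interior, where it would give
\[
L_1X\ge\hat X\,L_1\sigma>0\qquad\text{or}\qquad L_2W\ge\hat W\,L_2\sigma^2>0 .
\]
It is therefore attained on the brane.

Suppose $\alpha>0$, and let $N_1$ be the lapse at a minimum of $\hat X$. At that point $\hat X'=0$ and $\partial_\nu\hat X\le0$. The left side of Eq.~\eqref{bc1} is then at most $X[(a-b)v'+af']$, which is negative. Hence $Y<X$ and $\hat W<N^2\hat X$, so that
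\begin{equation}\label{ab1}
\beta>N_1^2\,\alpha .
\end{equation}

Suppose $\beta>0$, and let $N_2$ be the lapse at a minimum of $\hat W$. Near that point, $\hat W+\beta$ is a strict supersolution of an equation with $c=0$. Hopf's lemma gives $\partial_\nu\hat W<0$, while $\hat W'=0$. The left side of Eq.~\eqref{bc2} is thus smaller than $4(a-b)f'W$, and so $(a-b)y<2(a-b)\psi$. This forces $a>b$ and $y<2\psi$, that is, $x<3\psi$. Hence $\hat X<3\hat W/N^2$, and
\begin{equation}\label{ab2}
\alpha>3\beta/N_2^2 .
\end{equation}

If either of $\alpha,\beta$ is positive, then both are. Equations~\eqref{ab1} and~\eqref{ab2} then give $N_2^2>3N_1^2$, contrary to the weakness of the field. We conclude that $\alpha=\beta=0$.

\subsection{Strict inequalities}\label{sec:strict}

We now assume only (i)--(iii) and $x,\psi,\Gamma\ge0$, with no smallness condition. We show that the three inequalities are strict. Note that $y=(x+\psi)/2\ge0$.

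Consider first $\Gamma$. On the brane $\Gamma=f'v'+a(a-b)>0$, and on the axis $r^2\Gamma=1$. In the interior, let $\approx$ denote equality up to terms locally bounded by a multiple of $\Gamma+|\nabla\Gamma|$. Put $V=|\nabla v|$, so that $V^2=1+y+\Gamma\ge1$. In an orthonormal frame with $\nabla v=(V,0)$, we have
\[
\nabla f\approx(0,F),\quad \nabla\Phi\approx(V,-F),\quad x+y\approx\epsilon,\quad 1+y\approx V^2,\quad
\tau=\begin{pmatrix}\tau_1&\tau_2\\ \tau_2&-\tau_1\end{pmatrix},
\]
where $F$ is the second component of $\nabla f$. Since $\nabla\Gamma=-2\epsilon\nabla v-\nabla(x+y)$, Eq.~\eqref{dxy} gives
\begin{equation}\label{crit}
3V\tau_1+F\tau_2\approx-\tfrac12\epsilon V,\qquad 3V\tau_2-F\tau_1\approx-kF .
\end{equation}
With $D=9V^2+F^2\ge9$, it follows that
\begin{equation}\label{tausol}
\tau_1^2+\tau_2^2\approx\frac{\epsilon^2V^2/4+k^2F^2}{D},\qquad \tau_2\approx-\frac{VF\,(3k+\epsilon/2)}{D}.
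\end{equation}

The five-dimensional wave operator acts on our functions as $\Box=\Delta+\nabla(2v+\Phi)\cdot\nabla$. By Eq.~\eqref{einstein}, $\Box v=4+\epsilon$ and $\Box f=\epsilon$. The Bochner formula with $R_{AB}=-4g_{AB}$ then reads
\[
\Box\Gamma=2\nabla^2f\cdot\nabla^2v+2(\nabla f\cdot\nabla\Phi)(\nabla v\cdot\nabla\Phi)+4\Gamma V^2-2\epsilon\Gamma-2\epsilon V^2-8\Gamma .
\]
Thus $\frac12\Delta\Gamma\approx\nabla^2f\cdot\nabla^2v-F^2V^2-\epsilon V^2$. From Eqs.~\eqref{hv} and~\eqref{hf},
\[
\nabla^2f\approx\begin{pmatrix}3\tau_1+\frac\epsilon2&3\tau_2-VF\\ 3\tau_2-VF&-3\tau_1+\frac\epsilon2+F^2\end{pmatrix},\qquad
\nabla^2v\approx\begin{pmatrix}\tau_1+k&\tau_2\\ \tau_2&-\tau_1+k+V^2\end{pmatrix}.
\]
Contracting, and using first Eq.~\eqref{crit} and then Eq.~\eqref{tausol}, we obtain
\[
\tfrac12\Delta\Gamma\approx6(\tau_1^2+\tau_2^2)+\epsilon k-4VF\tau_2
\approx\Big(3k+\frac\epsilon2\Big)\frac{3\epsilon V^2+(2k+4V^2)F^2}{D}.
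\]
Finally, $3k+\epsilon/2\approx-2\psi$ and $2k+4V^2\approx\epsilon+4$. Therefore
\begin{equation}\label{Gamma}
\Delta\Gamma\approx-4\psi\,\frac{3\epsilon V^2+(\epsilon+4)F^2}{D}\le0 .
\end{equation}
By the strong maximum principle $\Gamma>0$. In particular $\nabla f\ne0$, so Eq.~\eqref{L2} holds everywhere off the axis.

Consider next $x$ and $\psi$. Substituting $X=r^2x$ and $W=r^3N\psi$ in Eqs.~\eqref{L1} and~\eqref{L2}, we see that each satisfies an inequality
\begin{equation}\label{lift}
\Delta\varphi+4\nabla v\cdot\nabla\varphi+B\cdot\nabla\varphi+c\,\varphi\le0 .
\end{equation}
The coefficients $B$ and $c$ stay bounded at the axis. For $x$ they are $B=\nabla\Phi$ and $c=8+2x$. For $\psi$ one has $B=3\nabla\Phi-6y\nabla f/|\nabla f|^2$, and the only singular terms in $c$ are $(-3+9-6)|\nabla v|^2$, which cancel.

The operator $\Delta+4\nabla v\cdot\nabla$ is the Laplacian of the six-dimensional metric $h+r^2d\omega_4^2$. This metric is smooth at $r=0$, because the conditions for a regular axis do not depend on the dimension of the sphere. In the six-dimensional space, the axis consists of interior points, except for the stellar centre, which is a regular boundary point.

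At a zero of $x$ or $\psi$ on the brane the tangential derivative vanishes. Equation~\eqref{bc1} or~\eqref{bc2} then gives $\partial_\nu\varphi\ge0$. The same is true at the centre, as one sees by dividing these equations by $r^2v'$ and $r^3Nf'$ and letting $r\to0$. By the maximum principle and Hopf's lemma, each of $x$ and $\psi$ is either positive everywhere or identically zero. In the latter case Eq.~\eqref{bc1} or~\eqref{bc2} would give $a'\equiv0$, which contradicts (i). Hence $x>0$ and $\psi>0$.

\subsection{Strong fields}

Let $I$ be the set of parameters $s$ for which $x$, $\psi$ and $1-X-Y$ are non-negative everywhere. It is closed by continuity. It contains $s=0$, by Sect.~\ref{sec:weak} with $C$ empty.

To see that $I$ is open, use (ii) and (iv) to choose a compact set $C$ outside which the field is weak for all $s$. If $s_0\in I$, the three functions are strictly positive on $C$ by Sect.~\ref{sec:strict}. They remain positive there for $s$ near $s_0$. Outside $C$, Eq.~\eqref{weak} gives $1-X-Y>0$, and Sect.~\ref{sec:weak} gives $x,\psi\ge0$.

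Thus $I=[0,1]$. One more application of Sect.~\ref{sec:strict} proves Eq.~\eqref{triangle}, and with it Eq.~\eqref{main}. As a by-product, $\nabla(r/N)$ never vanishes, so no light ring can form in the bulk before one forms on the brane.

As a check, the far field of Garriga and Tanaka~\cite{GT} has $\Phi=-(GM/r)(1+2\ell^2/3r^2)$ and $m=M(1+\ell^2/r^2)$. This gives $\psi=2GM\ell^2/r^5>0$, in agreement with Eq.~\eqref{triangle}.

\section{Compactness limits and observational constraints}\label{sec:limits}

\subsection{Dark equation of state}

No admissible star can obey $\mathcal P=w\,\mathcal U$ on the brane, whatever the values of $w$ and $\lambda<\infty$.

For $w\ne0$, isotropy at a regular centre requires $\mathcal P(0)=0$. Then $\mathcal U(0)=0$, contrary to Eq.~\eqref{main}. For $w=0$, Eq.~\eqref{tov3} shows that $e^{4\Phi}\mathcal U$ does not decrease outwards. Since $\mathcal U(0)>0$, the dark energy stays above a positive constant. The mass function then grows at least like $r^3$, contrary to $2Gm<r$.

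If the relation is imposed only inside the star, the case $w\neq0$ is still excluded. So is $w=0$ with either of the usual boundary conditions, $\mathcal U(0)=0$ or a Schwarzschild exterior. For the stars covered here, bulk regularity therefore removes the entire $(\lambda,w)$ plane of~\cite{FMP}, including the region $\lambda\gtrsim10^3$~MeV/fm$^3$ allowed there. Table~\ref{tab} shows that the later prescriptions fail as well.

\begin{table}[h]
\centering
\caption{Prescriptions for the dark terms and the inequality of Eq.~\eqref{main} that each one violates.}\label{tab}
\begin{tabular}{lll}
\hline
Prescription & Quoted bound on $\lambda$ & Violates\\
\hline
$\mathcal P=w\,\mathcal U$, $\mathcal U(0)=0$ & $10^3$ MeV/fm$^3$~\cite{FMP} & $\mathcal U(0)>0$\\
Schwarzschild exterior~\cite{LA,MRK} & $1.2\times10^4$ MeV/fm$^3$~\cite{MRK} & $\mathcal U+2\mathcal P>0$ outside\\
$\mathcal U=\mathcal P=0$ inside~\cite{GM,Chak} & $35.1$ GeV$^4$~\cite{Chak} & $\mathcal U(0)>0$\\
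Dark terms $\propto\rho$~\cite{Santos} & -- & $\mathcal U+2\mathcal P>0$ outside\\
\hline
\end{tabular}
\end{table}

\subsection{Compactness}

By Eq.~\eqref{dict}, the inequalities $x>0$ and $\psi>0$ mean
\begin{equation}\label{mp}
m>\frac{4\pi}{3}r^3\rho_{\rm loc},\qquad p_r>p_{\rm loc}.
\end{equation}
Inserting them in Eq.~\eqref{tov2}, we find $g>0$ and
\begin{equation}\label{grr}
1-\frac{8\pi G}{3}r^2\rho_{\rm loc}>1-\frac{2Gm}{r}>\frac{1+8\pi Gr^2p_{\rm loc}}{1+2g}.
\end{equation}
Now $g<1$ and $\rho_{\rm loc}+p_{\rm loc}=(\rho+p)(1+\rho/\lambda)$. At every radius of an admissible star, therefore,
\begin{equation}\label{local}
4\pi Gr^2(\rho+p)\Big(1+\frac\rho\lambda\Big)<1 .
\end{equation}

Suppose that the density is at least $\rho_*$ out to a radius $r_*$, and let $M_*=4\pi\rho_*r_*^3/3$. Then $r_*>3GM_*$ and
\begin{equation}\label{core}
\lambda>\frac{3GM_*\rho_*}{r_*-3GM_*}.
\end{equation}
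The corresponding limit in~\cite{GM,FMP} is $\lambda\ge GM\rho/(R-2GM)$, obtained for uniform stars with $\mathcal U=\mathcal P=0$. Equation~\eqref{core} is more than three times stronger and holds for any admissible density profile. For instance, $\rho_*=300$~MeV/fm$^3$ and $r_*=10$~km give $\lambda\gtrsim300$~MeV/fm$^3$, against $75$~MeV/fm$^3$ from the earlier formula.

\subsection{Maximum mass and brane tension}

Let the star consist of cold matter with baryon density $n$ and chemical potential $\mu=(\rho+p)/n$. Denote by $\mu_0$ the energy per baryon at zero pressure, and put $\rho_B=\mu_0n$. The baryonic mass is
\begin{equation}
M_B=\int_0^R\frac{4\pi r^2\rho_B\,dr}{\sqrt{1-2Gm/r}} .
\end{equation}
The first law gives $d(\rho/n)/dn=p/n^2\ge0$, so that $\rho\ge\rho_B$. It also gives $dp=n\,d\mu$, and hydrostatic equilibrium then implies
\[
\rho+p=\rho_Be^H,\qquad H=\Phi(R)-\Phi(r),\qquad \frac{dH}{dr}=-\frac gr .
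\]

Let $z=4\pi Gr^2\rho(\rho+p)/\lambda$. Equation~\eqref{local} shows that $z<1$, and the definition of $p_{\rm loc}$ shows that $8\pi Gr^2p_{\rm loc}\ge z$. From $\rho_B^2\le\rho(\rho+p)e^{-H}$ and Eq.~\eqref{grr}, we obtain
\[
\frac{4\pi r^2\rho_B}{\sqrt{1-2Gm/r}}\le2r\sqrt{\frac{\pi\lambda}{G}}\;e^{-H/2}\sqrt{\frac{z\,(1+2g)}{1+z}} .
\]
Since $z<1$ and $0<g<1$,
\[
\frac{z\,(1+2g)}{1+z}<\frac{1+2g}{2}<\Big(1+\frac g4\Big)^2 .
\]
But $2re^{-H/2}(1+g/4)$ is exactly the derivative of $r^2e^{-H/2}$. Integrating from the centre to the surface, we arrive at
\begin{equation}\label{mass}
M_B<\sqrt{\frac{\pi\lambda}{G}}\,R^2,\qquad\text{or equivalently}\qquad
\lambda>\frac{GM_B^2}{\pi R^4},\qquad \ell<\frac{\sqrt3\,R^2}{2GM_B}.
\end{equation}
No bound on the speed of sound has been used.

To compare with observations we need one further physical input, namely that the star is gravitationally bound, $M\le M_B$. This is expected of any star formed by collapse with loss of energy. For PSR J0740+6620, the analysis of~\cite{Salmi} gives $M=2.073\pm0.069\,M_\odot$ and $R=12.49^{+1.28}_{-0.88}$~km. As in earlier work, we take the radius inferred within GR at face value and neglect rotation. With $GM_\odot=1.477$~km and $G\times1$~MeV/fm$^3=1.323\times10^{-6}$~km$^{-2}$, the central values give
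\begin{equation}\label{number}
\lambda\gtrsim90\ {\rm MeV/fm^3},\qquad \ell\lesssim45\ {\rm km}.
\end{equation}
The least favourable ends of the quoted intervals give $\lambda\gtrsim58$~MeV/fm$^3$.

The EoS-independent statement in~\cite{FMP} is their causality limit for $w=0$. It requires $R/GM\ge3.77$ at $\lambda=10$~MeV/fm$^3$ and $R/GM\ge3.45$ at $\lambda=10^2$~MeV/fm$^3$. This pulsar has $R/GM\simeq4.1$ and satisfies that limit for every tension tabulated there. For $R=12$~km and the same two tensions, Eq.~\eqref{mass} requires $R/GM\gtrsim12.9$ and $4.1$, respectively.

\section{Conclusions}\label{sec:concl}

We have studied static stars in the RS type-II braneworld using the five-dimensional Einstein equations. For admissible stars, the bulk Weyl components are confined to the triangle $0<X<2Y$, $X+Y<1$. On the brane, this means that the radial dark pressure $\mathcal U+2\mathcal P$ and the enclosed dark energy are positive at every radius.

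These signs exclude the dark EoS $\mathcal P=w\,\mathcal U$ for all $w$ and all finite $\lambda$. They also exclude a Schwarzschild exterior and an interior without Weyl stresses. The stellar bounds derived from such prescriptions thus rest on configurations that are not admissible solutions of the five-dimensional theory.

The same inequalities lead to the compactness limit~\eqref{local} and the mass limit~\eqref{mass}, which hold for any EoS and need no closure. The resulting bound on the tension is about an order of magnitude below that of~\cite{FMP}. Like the other stellar bounds, it is far weaker than laboratory tests of Newton's law, and we do not claim that it is sharp. Stars with density jumps, such as bare quark stars, lie outside our assumptions, as do stars beyond the first appearance of a light ring and branches disconnected from weak fields.

\begin{thebibliography}{99}
\bibitem{RS} L.~Randall, R.~Sundrum, Phys. Rev. Lett. \textbf{83}, 4690 (1999).
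\bibitem{SMS} T.~Shiromizu, K.~Maeda, M.~Sasaki, Phys. Rev. D \textbf{62}, 024012 (2000).
\bibitem{MK} R.~Maartens, K.~Koyama, Living Rev. Rel. \textbf{13}, 5 (2010).
\bibitem{GM} C.~Germani, R.~Maartens, Phys. Rev. D \textbf{64}, 124010 (2001).
\bibitem{FMP} R.~Gonz\'alez Felipe, D.~Manreza Paret, A.~P\'erez Mart\'{\i}nez, Eur. Phys. J. C \textbf{76}, 337 (2016), arXiv:1601.01973.
\bibitem{Castro} L.B.~Castro, M.D.~Alloy, D.P.~Menezes, JCAP \textbf{08}, 047 (2014).
\bibitem{LA} G.~Lugones, J.D.V.~Arba\~nil, Phys. Rev. D \textbf{95}, 064022 (2017).
\bibitem{MRK} M.~Murshid, N.~Rahman, M.~Kalam, arXiv:2501.10730.
\bibitem{Chak} K.~Chakravarti, S.~Chakraborty, K.S.~Phukon, S.~Bose, S.~SenGupta, arXiv:1903.10159.
\bibitem{Santos} S.I.~dos Santos J\'unior, R.C.R.~de Lima, P.H.R.S.~Moraes, arXiv:2607.09836.
\bibitem{Deruelle} N.~Deruelle, arXiv:gr-qc/0111065.
\bibitem{GT} J.~Garriga, T.~Tanaka, Phys. Rev. Lett. \textbf{84}, 2778 (2000).
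\bibitem{GKR} S.B.~Giddings, E.~Katz, L.~Randall, JHEP \textbf{03}, 023 (2000).
\bibitem{Wiseman} T.~Wiseman, Phys. Rev. D \textbf{65}, 124007 (2002).
\bibitem{BS} R.~Beig, W.~Simon, Commun. Math. Phys. \textbf{144}, 373 (1992).
\bibitem{Hamilton} R.S.~Hamilton, J. Diff. Geom. \textbf{24}, 153 (1986).
\bibitem{GilT} D.~Gilbarg, N.S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order} (Springer, Berlin, 2001), Sect.~3.2.
\bibitem{Salmi} T.~Salmi et al., arXiv:2406.14466.
\end{thebibliography}

\end{document}
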